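# Numerically flat bundles deform trivially in Du Bois families

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

It is hard to compare two varieties that lie in the same connected component of the moduli space of stable varieties. They are joined only by a chain of degenerations and deformations, whose intermediate members may be reducible and need not be smoothable. Kollár and Kovács found a way through. They proved that log canonical singularities are Du Bois, or *DB* [KK10, 1.4], and the same holds for semi log canonical singularities [Kol13, 6.32]. By a theorem of Du Bois and Jarraud [DJ74], the numbers $h^i(X,\mathcal O_X)$ are therefore constant along the chain.

Here we prove a multiplicative and non-abelian form of this invariance. In a family with DB fibers, the whole differential graded algebra $R\Gamma(X,\mathcal O_X)$ is constant. Moreover, the moduli stack of bundles is locally a product at every numerically flat bundle, however singular it is there. We work over $\mathbb C$ and begin with three consequences.

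**Corollary 1.1.** *Let $X$ and $X'$ be stable varieties in the same connected component of the moduli space. Then*
$$H^*(X,\mathcal O_X)\simeq H^*(X',\mathcal O_{X'})$$
*as graded algebras. Furthermore, $h^i(X,L)=h^i(X',L')$ for all $i$ and for general $L\in\operatorname{Pic}^0(X)$ and $L'\in\operatorname{Pic}^0(X')$.*

Thus the generic vanishing theorem of [GL87] spreads from one smooth member to the entire connected component. Semicontinuity alone would allow it to fail at the boundary.

**Corollary 1.2.** *Assume in addition that $X$ and $X'$ are smooth. Then their algebras of holomorphic forms are isomorphic. They have the same Albanese dimension and, for every $g\ge2$, the same number of fibrations onto curves of genus $g$. Their fundamental groups have the same free quotients.*

For smooth families, the invariance of fibrations onto curves follows from their topological characterization by Siu, Beauville and Catanese; see [Cat91]. In (1.2) no homeomorphism between $X$ and $X'$ is available.

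**Corollary 1.3.** *Let $\phi:X\to B$ be a flat, proper morphism with DB fibers, and $E$ a numerically flat vector bundle on a fiber $X_b$. Then the stack of vector bundles on the fibers of $\phi$ is flat over $B$ at $E$. Over an étale neighborhood of $b$, the bundle $E$ extends to a vector bundle whose higher direct images are all locally free and commute with base change.*

Nothing is assumed about the obstruction space $H^2(X_b,\mathcal End\,E)$.

We call a flat, proper morphism with DB fibers a *DB family*. The first main theorem compares the fibers of such a family. The terminology is explained in (1.7).

**Theorem 1.4.** *Let $\phi:X\to B$ be a DB family with connected base and connected fibers. Up to equivalence, the following are independent of $b\in B$:*

1. *the commutative differential graded algebra $R\Gamma(X_b,\mathcal O_{X_b})$;*
2. *the tensor category of unipotent vector bundles on $X_b$;*
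3. *for any linear algebraic group $G$, the deformation groupoid of the trivial $G$-bundle on $X_b$ over local Artin $\mathbb C$-algebras, together with its jump ideals.*

The second applies to every numerically flat bundle and also sees the non-reduced structure of the base.

**Theorem 1.5.** *Let $\phi:X\to B$ be a DB family, $G$ a linear algebraic group, and $U\to\operatorname{Bun}_G(X/B)$ a smooth morphism from a scheme. Let $u\in U$ correspond to a numerically flat $G$-bundle on $X_b$. Then*
$$(U,u)\qquad\text{and}\qquad \bigl(U_b\times B,(u,b)\bigr)$$
*have a common étale neighborhood over $B$.*

*More generally, the same holds with $U$ replaced by any finite intersection $Z\subseteq U$ of jump subschemes containing $u$.*

For the trivial group, the last assertion is the theorem of Du Bois and Jarraud. Behind (1.5) is a more precise statement: over an Artin base the trivialization is canonical.

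**Theorem 1.6.** *Let $X$ be a proper DB scheme and $X_A$ a flat deformation of $X$ over a local Artin $\mathbb C$-algebra $A$. Then there is an exact $A$-linear tensor equivalence*
$$\Phi:\mathcal N(X\times\operatorname{Spec}A)\longrightarrow\mathcal N(X_A),$$
*compatible with base change in $A$ and equal to the identity on $\mathcal N(X)$. An object $M$ is a vector bundle if and only if $\Phi(M)$ is. For every $M$,*
$$R\Gamma(X\times\operatorname{Spec}A,M)\simeq R\Gamma(X_A,\Phi(M))$$
*in the derived category of $A$-modules.*

The proofs combine two known ideas. The first, from [DJ74], is that a class coming from topology extends to every deformation. The second is that, on a Kähler manifold, antiholomorphic forms give a multiplicative model of Dolbeault cohomology [DGMS75, NT78, GL91]. We show that this model works for numerically flat bundles on a DB scheme, even when their monodromy is neither unitary nor semisimple. It then lifts the entire tensor category to topology.

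For smooth families, local product structures in non-abelian Hodge theory go back to Goldman–Millson and Simpson [GM88, Sim97]; for jump loci see also [HL26]. The connection on a numerically flat bundle over a smooth variety is Simpson's [Sim92, §3], cf. [Den21]. Local systems on simplicial resolutions are studied in [Sim11], and flatness criteria on singular Kähler spaces in [CDM26]. For a one-parameter smoothing, the cohomology algebras can also be compared through the limit mixed Hodge structure, as is done for hyper-Kähler degenerations in [KLSV18]. Recent extensions of [DJ74] go in another direction: they give further locally free Hodge sheaves under stronger assumptions on the singularities [FL22, Nin26].

Our results deepen the deformation theory in [KK10] but do not supersede its main theorem, which is an input to (1.1) and (1.2). They do not settle any of the standing conjectures on log canonical singularities.

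**Definitions and Notation 1.7.** Schemes are of finite type over $\mathbb C$, and points are closed points. On a proper scheme we identify algebraic and analytic coherent sheaves. Local systems are taken in the Euclidean topology. A *stable variety* is a connected projective semi log canonical scheme with ample canonical class; for their moduli see [Kol23]. A *fibration* is a surjective morphism with connected fibers, counted up to isomorphism of the target.

A vector bundle on a proper scheme $X$ is *numerically flat* if its pull-back to every smooth connected projective curve is semistable of degree $0$. These bundles form a category $\mathcal N(X)$, closed under duals, tensor products and extensions. It contains the *unipotent* bundles, which are the iterated extensions of $\mathcal O_X$. A $G$-bundle is numerically flat if all its associated vector bundles are.

If $X_A$ is a deformation of $X$ over a local Artin algebra, then $\mathcal N(X_A)$ is the full category of coherent sheaves on $X_A$ that have a finite filtration with quotients in $\mathcal N(X)$. It contains every vector bundle whose restriction to $X$ is numerically flat.

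For a flat, proper morphism $X\to B$, the stack $\operatorname{Bun}_G(X/B)$ of $G$-bundles on the fibers is algebraic and locally of finite type [HR19, 1.2]. A family of $G$-bundles parametrized by $U$, together with a representation of $G$, gives a vector bundle on $X\times_BU$. Its derived direct image on $U$ is locally represented by a finite free complex $(F^\bullet,d)$. The *jump ideal* $J^i_k$ is generated by the minors of size $\operatorname{rk}F^i-k+1$ of $d^{i-1}\oplus d^i$. It depends only on the quasi-isomorphism class of the complex and commutes with base change [BW15, §2]. It defines a *jump subscheme*, supported where $h^i\ge k$.

We abbreviate "commutative differential graded algebra" to *cdga*. The Thom–Whitney functor takes cosimplicial cdgas to cdgas and is naturally quasi-isomorphic to the usual total complex [Nav87]. Applying it to the Godement resolution makes $R\Gamma$ of a sheaf of commutative $\mathbb C$-algebras into a cdga. Two cdgas are *equivalent* if they are isomorphic in the homotopy category. A cdga is *formal* if it is equivalent to its cohomology.

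**1.8. DB singularities.** Every proper scheme $X$ has a proper hypercovering $\varepsilon:Y_\bullet\to X$ by smooth projective, possibly disconnected, schemes. In particular, $Y_0\to X$ and $Y_1\to Y_0\times_XY_0$ are surjective. Cohomological descent gives
$$F\simeq R\varepsilon_*\varepsilon^{-1}F\tag{1.8.1}$$
for every abelian sheaf $F$ in the Euclidean topology [Del74, 5.3, 6.2].

The scheme $X$ is DB if $\mathcal O_X\to R\varepsilon_*\mathcal O_{Y_\bullet}$ is a quasi-isomorphism. This condition is independent of the hypercovering [DB81]. By the projection formula and GAGA, it implies
$$E\simeq R\varepsilon_*\varepsilon^*E\tag{1.8.2}$$
for every vector bundle $E$, in either topology.

## 2. Canonical connections on numerically flat bundles

We start with a smooth projective $Y$. The connection in (2.3) is known, but we need its exact functorial properties, so we include a construction.

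Let $H$ be a unitary local system on $Y$, and $d=\partial+\bar\partial$ the flat connection on the associated $C^\infty$ bundle. Put
$$K^q(H)=\{\alpha\in A^{0,q}(Y,H):\partial\alpha=0\}.$$
Every $(0,q)$-form is killed by $\partial^*$, and $\Delta_\partial=\Delta_{\bar\partial}$ for a Kähler metric. Hence $K^q(H)$ is exactly the space of harmonic $(0,q)$-forms. In particular its elements are $\bar\partial$-closed, and
$$K^q(H)\simeq H^q(Y,H\otimes\mathcal O_Y).$$

**Definition 2.1.** A *presentation* of a vector bundle $E$ on $Y$ consists of:

- a unitary local system $H$ with a finite filtration by local subsystems $H_j$;
- a form $\eta\in K^1(\operatorname{End}H)$ with $\eta\wedge\eta=0$ that maps each $H_j$ to $H_{j-1}$;
- an isomorphism of $E$ with the holomorphic bundle defined by $\bar\partial+\eta$.

Since $d\eta=0$, the operator $\nabla=d+\eta$ is a flat connection compatible with the holomorphic structure of $E$. Its $(1,0)$-part is $\partial$. It preserves $K^\bullet(H)$, where it acts as $\eta\wedge$. Duals, tensor products and pull-backs of presentations are again presentations, and they carry the induced connections.

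**Lemma 2.2.** *For any presentation, the inclusion*
$$(K^\bullet(H),\eta\wedge)\longrightarrow(A^{0,\bullet}(Y,H),\bar\partial+\eta)$$
*is a quasi-isomorphism.*

*Proof.* Filter both complexes by the $H_j$. This filtration of local systems splits, since $H$ is unitary. On the graded pieces $\eta$ vanishes, and the map is the inclusion of harmonic forms in the Dolbeault complex of $H_j/H_{j-1}$. ∎

**Proposition 2.3.** *Every $E\in\mathcal N(Y)$ has a presentation. The resulting connection is independent of the presentation and commutes with duals, tensor products and pull-backs. Every morphism in $\mathcal N(Y)$ is horizontal.*

*Proof.* By [DPS94, 1.18], a numerically flat bundle on a compact Kähler manifold is an iterated extension of unitary flat bundles. So for existence it suffices to treat an extension
$$0\to E'\to E\to E''\to0$$
in which $E'$ and $E''$ have presentations $(H',\eta')$ and $(H'',\eta'')$.

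Apply (2.2) to $\mathcal Hom(E'',E')$. The extension class is represented by a form $\xi\in K^1(\operatorname{Hom}(H'',H'))$ with $\eta'\wedge\xi+\xi\wedge\eta''=0$. Then
$$H=H'\oplus H'',\qquad \eta=\begin{pmatrix}\eta'&\xi\\0&\eta''\end{pmatrix},$$
with the concatenated filtration, is a presentation of $E$.

In degree $0$, (2.2) says that every holomorphic section of a presented bundle is horizontal. Applied to $\mathcal Hom$, this shows that every morphism between presented bundles is horizontal. In particular the identity of $E$ is horizontal for any two presentations, which gives independence. The compatibilities now follow from those of presentations. ∎

We may therefore define
$$K^q(Y,E)=\{\alpha\in A^{0,q}(Y,E):\nabla^{1,0}\alpha=0\}.$$
This is a subcomplex of both the de Rham complex and the Dolbeault complex of $E$. It is functorial in $Y$ and in $E$.

**Lemma 2.4.** *The functor $K^q(Y,-)$ is exact on $\mathcal N(Y)$.*

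*Proof.* It is left exact by definition. In any presentation, $H$ is the semisimplification of the local system $\ker\nabla$. Hence $\dim K^q(Y,E)=h^q(Y,H\otimes\mathcal O_Y)$ is additive in short exact sequences. ∎

Now let $X$ be a proper DB scheme, with a hypercovering as in (1.8). For $E\in\mathcal N(X)$, let $V(E)\subset E$ be the sheaf of holomorphic sections whose pull-back to $Y_0$ is horizontal.

**Proposition 2.5.** *The sheaf $V(E)$ is a local system, and $V(E)\otimes_{\mathbb C}\mathcal O_X\simeq E$. The functor $V$ is exact and commutes with duals and tensor products.*

*Proof.* Let $V_n$ be the local system of horizontal sections of $\varepsilon_n^*E$. By (1.8.2) and (2.3), $V(E)$ is the equalizer of
$$\varepsilon_{0*}V_0\rightrightarrows\varepsilon_{1*}V_1.$$

Fix $x\in X$, let $E(x)$ be the fiber of $E$, and put $F_n=\varepsilon_n^{-1}(x)$. Evaluation identifies the stalk of $V_n$ at each point of $F_n$ with $E(x)$. So each $e\in E(x)$ defines a set-theoretic section $\tilde e$ of $V_n|_{F_n}$.

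We claim that $\tilde e$ is continuous as a map to the étalé space. Choose a surjection $g:T\to F_n$ with $T$ smooth and projective. The pull-back of $E$ to $T$ is $E(x)\otimes\mathcal O_T$, and its connection is trivial by (2.3). Hence $\tilde e\circ g$ is continuous. Since $g$ is a topological quotient map, the claim follows.

Thus $V_n|_{F_n}$ is the constant sheaf $E(x)$, compatibly with the face maps. By proper base change, $V(E)_x$ consists of the locally constant functions $F_0\to E(x)$ whose two pull-backs to $F_1$ agree. These are the constant functions, because $F_1\to F_0\times F_0$ is surjective. Therefore evaluation gives an isomorphism
$$V(E)_x\xrightarrow{\ \sim\ }E(x)\qquad\text{for every }x.\tag{2.5.1}$$

Choose local sections of $V(E)$ that give a basis of $E(x)$. They form a frame of $E$ near $x$, so by (2.5.1) they give a basis of every nearby stalk of $V(E)$. This proves the first sentence. Functoriality and the natural maps for tensor products and duals come from (2.3). Exactness and the required isomorphisms can be checked on stalks by (2.5.1). ∎

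Horizontality can be checked after a surjective morphism of smooth projective schemes. Hence $V(E)$ does not depend on the hypercovering.

**Corollary 2.6.** *The category $\mathcal N(X)$ is closed under kernels, images and cokernels in $\operatorname{Coh}(X)$.*

*Proof.* Every morphism is induced by a morphism of local systems. Its kernel, image and cokernel are therefore vector bundles, and their formation commutes with pull-back. On a smooth projective curve, the semistable bundles of degree $0$ form an abelian subcategory. ∎

## 3. A multiplicative splitting

The argument of [DJ74] uses the surjectivity of $H^i(X,\mathbb C)\to H^i(X,\mathcal O_X)$. We need a right inverse that allows coefficients and respects both extensions and products.

**Theorem 3.1.** *Let $X$ be a proper DB scheme. For $E\in\mathcal N(X)$, the natural map $R\Gamma(X,V(E))\to R\Gamma(X,E)$ has a right inverse $s_E$ with the following properties.*

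1. *The induced maps on cohomology are natural in $E$ and commute with connecting homomorphisms.*
2. *If a $\mathbb C$-algebra $A$ acts on $E$, then $s_E$ is a morphism in the derived category of $A$-modules.*
3. *For $E=\mathcal O_X$, it is a morphism in the homotopy category of cdgas.*

*Proof.* Write $\mathsf G$ for the global sections of the Godement resolution, totalized in the simplicial case. Let $\mathcal A^\bullet(E)$ and $\mathcal A^{0,\bullet}(E)$ be the de Rham and Dolbeault complexes of sheaves of $\varepsilon^*E$ on $Y_\bullet$. Put $\mathsf K(E)=\operatorname{Tot}K^\bullet(Y_\bullet,\varepsilon^*E)$. These are defined because the connections commute with pull-back. There is a commutative diagram
$$
\begin{array}{ccccc}
\mathsf G(X,V(E))&\xrightarrow{\ a\ }&\mathsf G(Y_\bullet,\mathcal A^\bullet(E))&\xleftarrow{\ \iota\ }&\mathsf K(E)\\[2pt]
{\scriptstyle j}\big\downarrow&&\big\downarrow{\scriptstyle p}&&\\[2pt]
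\mathsf G(X,E)&\xrightarrow{\ c\ }&\mathsf G(Y_\bullet,\mathcal A^{0,\bullet}(E)),&&
\end{array}
$$
where $p$ is the projection to forms of type $(0,\bullet)$.

The map $a$ is a quasi-isomorphism by (1.8.1) and the Poincaré lemma. The map $c$ is a quasi-isomorphism by (1.8.2) and the Dolbeault lemma. Finally, $p\iota$ is a quasi-isomorphism by (2.2), applied on each $Y_n$. Set
$$s_E=a^{-1}\circ\iota\circ(p\iota)^{-1}\circ c.$$
Then $c\,j\,s_E=p\,a\,s_E=c$, so $j\,s_E=\operatorname{id}$.

By (2.4) and (2.5), all five terms are exact $\mathbb C$-linear functors from $\mathcal N(X)$ to complexes, and all the arrows are natural transformations. This gives (1) and (2).

For $E=\mathcal O_X$, the complex $K^\bullet(Y_n,\mathcal O_{Y_n})$ is the algebra of antiholomorphic forms with zero differential. Its inclusion in the de Rham algebra is multiplicative, and so is the projection $p$. Using the Thom–Whitney functor for every totalization turns the diagram into a diagram of cdgas. This gives (3). ∎

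**Remark 3.2.** The map $H^0(X,V(E))\to H^0(X,E)$ is an inclusion. So in degree $0$, $s_E$ simply regards a global section of $E$ as a section of $V(E)$.

## 4. Deformations over Artin rings

**4.1. Proof of (1.6).** Let $\mathfrak m\subset A$ be the maximal ideal and put $\mathcal C=\mathcal N(X\times\operatorname{Spec}A)$.

An object of $\mathcal C$ is the same as a bundle $M\in\mathcal N(X)$ with an action of $A$. One direction holds because $\mathcal N(X)$ is closed under extensions. For the other, apply (2.6) to the filtration $\mathfrak m^jM$. In particular, $\mathcal C$ is closed under kernels, cokernels and extensions in $\operatorname{Coh}(X\times\operatorname{Spec}A)$.

*Step 1: the functor.* For $M\in\mathcal C$, the sheaf $V(M)$ is a local system of finite $A$-modules. The schemes $X$ and $X_A$ have the same underlying space, so we may set
$$\Phi(M)=V(M)\otimes_A\mathcal O_{X_A}.$$
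This is a coherent analytic sheaf on $X_A$, hence algebraic. The functor $\Phi$ is exact because $V$ is exact and $X_A$ is flat over $A$. If $\mathfrak mM=0$, then $\Phi(M)=M$ by (2.5). It follows that $\Phi$ takes values in $\mathcal N(X_A)$.

The tensor product of $M,N\in\mathcal C$ over $\mathcal O_X\otimes A$ is the cokernel of the map
$$A\otimes_{\mathbb C}M\otimes_{\mathcal O_X}N\longrightarrow M\otimes_{\mathcal O_X}N$$
given by the difference of the two actions. By (2.5), $V$ takes this cokernel to $V(M)\otimes_AV(N)$. Hence $\Phi$ is a tensor functor. In the same way $V(M\otimes_AA')=V(M)\otimes_AA'$ for a homomorphism $A\to A'$ of local Artin algebras, so $\Phi$ commutes with base change.

By faithful flatness, $\Phi(M)$ is locally free if and only if the stalks of $V(M)$ are free over $A$. The same criterion applies to the trivial deformation, for which $\Phi$ is the identity. So $\Phi(M)$ is a vector bundle if and only if $M$ is.

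*Step 2: cohomology.* Consider the composite
$$\tau_M:R\Gamma(X,M)\xrightarrow{\ s_M\ }R\Gamma(X,V(M))\longrightarrow R\Gamma(X_A,\Phi(M)).$$
By (3.1), it is $A$-linear and induces a morphism of $\delta$-functors on $\mathcal C$. It is the identity when $\mathfrak mM=0$. The five lemma, applied to the filtration $\mathfrak m^jM$, shows that $\tau_M$ is always an isomorphism.

*Step 3: morphisms and extensions.* Since $\Phi$ is exact and $\mathcal C$ is closed under extensions, we have maps
$$\theta^i_{M,N}:\operatorname{Ext}^i_{X\times\operatorname{Spec}A}(M,N)\longrightarrow\operatorname{Ext}^i_{X_A}(\Phi M,\Phi N),\qquad i=0,1.$$
We show that they are bijective.

First let $P=E\otimes_{\mathbb C}A$ with $E\in\mathcal N(X)$. Both $P$ and $\Phi P$ are vector bundles, and $\Phi(P^\vee)=(\Phi P)^\vee$. So the source of $\theta^i_{P,N}$ is $H^i(P^\vee\otimes N)$ and its target is $H^i(\Phi(P^\vee\otimes N))$. By (3.2), $\theta^0_{P,N}$ is the map induced by $\tau$.

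The class of an extension $0\to N\to N'\to P\to0$ is obtained by tensoring with $P^\vee$ and applying the connecting homomorphism to $\operatorname{id}_P$. The map $\tau$ commutes with connecting homomorphisms and sends $\operatorname{id}_P$ to $\operatorname{id}_{\Phi P}$. So $\theta^1_{P,N}$ is also induced by $\tau$. By Step 2, both $\theta^0_{P,N}$ and $\theta^1_{P,N}$ are bijective.

For arbitrary $M$, let $P=M\otimes_{\mathbb C}A$, with $A$ acting on the second factor. The action of $A$ on $M$ gives a surjection $P\to M$, whose kernel $M'$ lies in $\mathcal C$. Compare the exact sequence
$$
\begin{aligned}
0\to{}&\operatorname{Hom}(M,N)\to\operatorname{Hom}(P,N)\to\operatorname{Hom}(M',N)\\
\to{}&\operatorname{Ext}^1(M,N)\to\operatorname{Ext}^1(P,N)\to\operatorname{Ext}^1(M',N)
\end{aligned}
$$
with its counterpart on $X_A$. Diagram chases give the following statements in turn, each for all $M$ and $N$:

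- $\theta^0_{M,N}$ is injective, because $\theta^0_{P,N}$ is.
- $\theta^0_{M,N}$ is surjective, because $\theta^0_{P,N}$ is surjective and $\theta^0_{M',N}$ is injective.
- $\theta^1_{M,N}$ is injective, because all the maps $\theta^0$ are bijective and $\theta^1_{P,N}$ is injective.
- $\theta^1_{M,N}$ is surjective, because $\theta^0_{M',N}$ and $\theta^1_{P,N}$ are surjective and $\theta^1_{M',N}$ is injective.

Thus $\Phi$ is fully faithful, and its essential image is closed under extensions. That image contains $\mathcal N(X)$, so it is all of $\mathcal N(X_A)$. ∎

**Corollary 4.2.** *In the situation of (1.6), let $Q$ be a numerically flat $G$-bundle on $X$. The groupoids of deformations of $Q$ to $X\times\operatorname{Spec}A$ and to $X_A$ are equivalent. The equivalence commutes with base change in $A$ and preserves all jump ideals.*

*Proof.* A $G$-bundle is the same as an exact $\mathbb C$-linear tensor functor from the finite-dimensional representations of $G$ to vector bundles [DM82, 3.2]. For a deformation of $Q$, this functor takes values in the corresponding category $\mathcal N$. The functor $\Phi$ is exact and faithful, so it also reflects exactness. Composition with $\Phi$ is therefore the required equivalence. The jump ideals agree by the last assertion of (1.6). ∎

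## 5. Numerically flat bundles deform trivially

**5.1. Proof of (1.5).** Let $Q$ be the bundle corresponding to $u$, and put $\Lambda=\widehat{\mathcal O}_{B,b}$. For a local Artin $\Lambda$-algebra $A$ with residue field $\mathbb C$, let $\mathcal D(A)$ be the groupoid of deformations of $Q$ to $X\times_B\operatorname{Spec}A$. Let $\mathcal D'(A)$ be the groupoid of its deformations to $X_b\times\operatorname{Spec}A$. By (4.2), there is an equivalence of deformation categories $\Phi:\mathcal D'\to\mathcal D$ over $\Lambda$.

The morphisms
$$U\to\operatorname{Bun}_G(X/B)\qquad\text{and}\qquad U_b\times B\to\operatorname{Bun}_G(X_b)\times B$$
are smooth. Hence the rings
$$R=\widehat{\mathcal O}_{U,u}\qquad\text{and}\qquad R'=\widehat{\mathcal O}_{U_b\times B,(u,b)}$$
carry versal formal objects $\xi$ of $\mathcal D$ and $\xi'$ of $\mathcal D'$. So $(R,\xi)$ and $(R',\Phi\xi')$ are both versal for $\mathcal D$.

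A minimal versal formal object is unique up to isomorphism, and every versal formal object is obtained from it by adjoining power series variables [Stacks, *Formal Deformation Theory*, "Minimal versal formal objects"]. The number of variables is the same for $R$ and $R'$, because
$$R/\mathfrak m_\Lambda R\simeq\widehat{\mathcal O}_{U_b,u}\simeq R'/\mathfrak m_\Lambda R'.$$
We obtain a $\Lambda$-isomorphism $R'\simeq R$ that carries $\Phi\xi'$ to $\xi$.

By (4.2), the jump ideals of $\xi'$ and $\xi$ correspond modulo every power of the maximal ideal. By Krull's intersection theorem they correspond exactly. The jump subschemes of $U_b\times B$ are the products with $B$ of those of $U_b$. So, for $Z=U$ or any intersection $Z$ as in the statement,
$$\widehat{\mathcal O}_{Z,u}\simeq\widehat{\mathcal O}_{Z_b\times B,(u,b)}$$
as $\Lambda$-algebras. Two pointed $B$-schemes of finite type whose complete local rings are isomorphic over $B$ have a common étale neighborhood over $B$ [Art69, 2.6]. ∎

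**5.2. Proof of (1.3).** Apply (1.5) with $G=\mathrm{GL}_r$ and its standard representation. If the rank of $E$ varies between connected components of $X_b$, first separate these components by an étale base change, using the Stein factorization. Flatness follows because $U_b\times B$ is flat over $B$.

Let $Z$ be the intersection of the jump subschemes defined by $J^i_{h^i}$, where $h^i=h^i(X_b,E)$. Near $u$, the derived direct image of the universal bundle is represented by a free complex with $\operatorname{rk}F^i=h^i$. So $Z$ is defined by the vanishing of all the differentials.

By (1.5), the section $\{u\}\times B$ of $Z_b\times B$ gives a section of $Z$ through $u$ over an étale neighborhood of $b$. The pull-back of the universal bundle along this section extends $E$. Its derived direct image is represented by a free complex with zero differentials. ∎

## 6. Invariance of the cohomology algebra for DB families

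**6.1. Proof of (1.4).** It suffices to show that the three invariants are locally constant in the Euclidean topology of $B$. We may assume that $B$ is affine. Fix $b\in B$.

The fiber $X_b$ is a compact polyhedron, so it is a retract of an open neighborhood $W\subseteq X$. Let $\rho:W\to X_b$ be a continuous retraction. Since $\phi$ is proper, $b$ has a neighborhood $B^\circ$ with $\phi^{-1}(B^\circ)\subseteq W$. For $t\in B^\circ$, let $\rho_t:X_t\to X_b$ be the restriction of $\rho$, and put
$$\Phi_t(E)=\rho_t^{-1}V(E)\otimes_{\mathbb C}\mathcal O_{X_t}\qquad\text{for }E\in\mathcal N(X_b).$$
This is an exact, rank-preserving tensor functor. Define $\tau_{t,E}$ as the composite
$$R\Gamma(X_b,E)\xrightarrow{s_E}R\Gamma(X_b,V(E))\xrightarrow{\rho_t^*}R\Gamma(X_t,\rho_t^{-1}V(E))\to R\Gamma(X_t,\Phi_tE).$$
It has the three properties listed in (3.1), and it is the identity for $t=b$.

First take $E=\mathcal O_{X_b}$. The sheaves $R^i\phi_*\mathcal O_X$ are locally free and commute with base change, by [DJ74] or by (1.5) for the trivial group. Apply $\rho^*\circ s_E$ to a basis of $H^i(X_b,\mathcal O_{X_b})$. We get classes in $H^i(W,\mathbb C)$, and hence holomorphic sections of $R^i\phi_*\mathcal O_X$ over $B^\circ$. Their values at $t$ are the images of the chosen basis under $\tau_{t,E}$. They form a basis at $b$, so they form a basis at every nearby point.

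After shrinking $B^\circ$, the map $\tau_{t,\mathcal O}$ is therefore an isomorphism on cohomology for all $t\in B^\circ$. It is a morphism in the homotopy category of cdgas, which proves (1).

By the five lemma, $\tau_{t,E}$ is now an isomorphism for every unipotent $E$, with no further shrinking. As in Step 3 of (4.1), $\Phi_t$ is then bijective on $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between unipotent bundles. So it is fully faithful on these bundles. Its essential image contains $\mathcal O_{X_t}$ and is closed under extensions. This proves (2).

For (3), recall that unipotent bundles on a connected, reduced, proper scheme are closed under kernels and cokernels [Nor82, Ch. IV]. Let $(A,\mathfrak m)$ be a local Artin algebra. A deformation of $\mathcal O^r$ over $A$ is the same as a unipotent bundle $M$ of rank $r\dim_{\mathbb C}A$, with an $A$-action and an isomorphism $M/\mathfrak mM\simeq\mathcal O^r$. Indeed, by Nakayama's lemma $M$ is locally a quotient of $(\mathcal O\otimes A)^r$, and the rank condition makes this quotient map an isomorphism.

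These data correspond under the equivalence in (2). So do tensor products over $A$ and base changes, since they are cokernels. As in (4.2), we obtain an equivalence of the deformation groupoids of the trivial $G$-bundles. It preserves jump ideals because $\tau_{t,M}$ is an isomorphism in the derived category of $A$-modules. ∎

**6.2. Proof of (1.1).** Stable varieties are DB by [KK10, 1.4] and [Kol13, 6.32]. Apply (1.4) to the connected components of an étale atlas of the moduli stack. Their images form an open cover, so the invariants in (1.4) are constant on each connected component of the moduli space. The first assertion follows from (1.4.1).

The group scheme $\operatorname{Pic}^0(X)$ is smooth and irreducible, and its completion at the origin pro-represents the deformations of $\mathcal O_X$. Hence the general value of $h^i(X,L)$ is the largest $k$ for which $J^i_k$ vanishes on this completion. Now use (1.4.3) with $G=\mathbb G_m$. ∎

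**6.3. Proof of (1.2).** The algebra $H^0(X,\Omega_X^*)$ is the complex conjugate of $H^*(X,\mathcal O_X)$, so the first assertion follows from (1.1).

The Albanese dimension is the largest $k$ for which $\bigwedge^kH^0(\Omega^1_X)\to H^0(\Omega^k_X)$ is nonzero. By the Castelnuovo–de Franchis theorem, fibrations onto curves of genus $g\ge2$ correspond bijectively to those $g$-dimensional subspaces of $H^0(\Omega_X^1)$ that are maximal among the subspaces on which the wedge product vanishes [Cat91, §1]. Both are thus determined by the algebra.

Let $F_g$ be the free group of rank $g\ge2$. A surjection $\pi_1(X)\to F_g$ gives a $g$-dimensional subspace of $H^1(X,\mathbb C)$ on which the cup product vanishes. By the isotropic subspace theorem [Cat91, §1], $X$ then has a fibration onto a curve of genus at least $g$. Conversely, such a fibration gives a surjection onto $F_g$. Finally, $\pi_1(X)$ surjects onto $\mathbb Z$ if and only if $h^1(\mathcal O_X)>0$. ∎

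**Corollary 6.4.** *In the situation of (1.4), assume that one fiber has rational singularities. Then $R\Gamma(X_b,\mathcal O_{X_b})$ is formal for every $b\in B$.*

*Proof.* Let $Y$ be a projective resolution of that fiber. The cdga of the fiber is equivalent to $R\Gamma(Y,\mathcal O_Y)$, and hence to $K^\bullet(Y,\mathcal O_Y)$, whose differential is zero. Apply (1.4.1). ∎

The next two examples show that these invariants carry more information than dimensions of cohomology groups and depth.

**Example 6.5.** Let $S_1$ be a double cover of an abelian surface, branched along a smooth member of $|2L|$, where $L$ is ample and $L^2=16$. Let $S_2$ be a double cover of $C\times\mathbb P^1$, where $g(C)=2$, branched along a smooth member of $|2M|$, where $M$ has bidegree $(2,4)$. By the double cover formulas, both surfaces have ample canonical class and
$$K^2=32,\qquad \chi(\mathcal O)=8,\qquad q=2.$$
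So they have the same Hodge numbers, Chern numbers and plurigenera. Their Albanese dimensions are $2$ and $1$. By (1.2), no chain of stable families joins them.

**Example 6.6.** Let $\Delta$ be a triangulation of the Heisenberg nilmanifold of real dimension $3$. It has a nontrivial triple Massey product of classes of degree $1$.

Let $P\subset\mathbb P^N$ be the Stanley–Reisner scheme of $\Delta$, the union of one coordinate $\mathbb P^3$ for each facet. It is Gorenstein, because the links of the vertices are spheres. It is nodal in codimension one. Its normalization is a disjoint union of copies of $\mathbb P^3$, with conductor the coordinate tetrahedra. Hence $P$ is semi log canonical and $K_P\equiv0$.

The nonempty intersections of the components of $P$ are linear spaces, and they form a hypercovering as in (1.8). For this hypercovering, the algebra $\mathsf K(\mathcal O_P)$ in (3.1) is the cochain algebra of the nerve of the cover of $\Delta$ by its facets. This nerve is homotopy equivalent to $\Delta$, so $R\Gamma(P,\mathcal O_P)$ is equivalent to $R\Gamma(\Delta,\mathbb C)$.

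Let $X\to P$ be the double cover branched along a general hypersurface section of degree $2m$, with $m\gg0$. Then $X$ is a Gorenstein stable threefold. Since $H^i(P,\mathcal O_P(-m))=0$ for $i\le2$, pull-back identifies $H^i(P,\mathcal O_P)$ with $H^i(X,\mathcal O_X)$ in these degrees. So the Massey product remains nontrivial on $X$.

By (6.4), no member of the connected component of $X$ has rational singularities. Yet all its members are Cohen–Macaulay, by [KK10, §7].

The conclusions do not follow from the constancy of $h^i(\mathcal O)$ alone.

**Example 6.7.** Let $\pi:E_1\times E_2\to\mathbb P^1\times\mathbb P^1$ be the product of two double covers by elliptic curves, and write $\pi_*\mathcal O=\mathcal O\oplus\mathcal M$. The subalgebra
$$\mathcal O[t]\oplus t\mathcal M[t]\subset(\pi_*\mathcal O)[t]$$
defines a flat projective family over $\mathbb A^1$. Every fiber has $(h^0,h^1,h^2)(\mathcal O)=(1,2,1)$. For $t\ne0$ the fiber is $E_1\times E_2$. For $t=0$ it is the trivial square-zero extension by $\mathcal M$, where the product of any two classes in $H^1(\mathcal O)$ is zero.

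Numerical flatness cannot be dropped from (1.5) either, since a nontrivial line bundle on a K3 surface need not extend to nearby fibers. In mixed characteristic even the numbers $h^i(\mathcal O)$ can jump, as Schröer's example in [KK10, §7] shows.

Theorem 1.4 describes the moduli of bundles only near the trivial bundle. We do not know whether it has a global counterpart.

**Question 6.8.** Let $X$ and $X'$ be as in (1.2). Are the connected components of the trivial representation in $\operatorname{Hom}(\pi_1(X),U(r))/U(r)$ and $\operatorname{Hom}(\pi_1(X'),U(r))/U(r)$ homeomorphic?
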